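# Structure-Preserving Padé Model Reduction of Hermitian Second-Order and Higher-Order Linear Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freund showed that $j$ block-Krylov steps applied to a Hermitian linear dynamical system of order $l$ give a Hermitian model of order $l$ that matches $2j$ moments. He left structure-preserving true Padé reduction as an open problem. We construct models of the same form and dimension that match $lj+1$ moments for even $l$ and, barring a breakdown, $(l+1)j$ moments for odd $l$. Both numbers are optimal on open sets of systems. We then consider the best model of an individual system. For second-order systems, ranks and inertia of block Hankel matrices determine the optimum exactly. For generic systems with $m$ inputs and any order, we construct models whose dimension is within $\lceil m/2\rceil$ of the least possible, and we decide exactly when the maximal number $2lj-l+1$ of moments is attained. For every $l\ge3$, we show that computing the least dimension exactly is NP-hard.

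## 1 Introduction

A reduced-order model should reproduce the behavior of a large system with few state variables, and it should be a system of the same kind. For moment-matching methods, this raises a quantitative question. How many Taylor coefficients of the transfer function can be matched by a model of prescribed form and dimension?

For Hermitian systems of order $l$ and a real expansion point, Freund [7, Theorem 2] proved that a structured projection obtained from $j$ block-Krylov steps matches $2j$ moments. This result underlies the SPRIM algorithm for RCL circuits, and a special case goes back to Su and Craig [14]. Related and more general projection theories [1, 2, 8, 12] give the same count. Freund noted that his models are not optimal in the Padé sense and asked for structure-preserving models that are.

Salimbahrami and Lohmann [13] match more moments of second-order systems by reducing in first-order form and converting back. That conversion does not guarantee Hermitian coefficients. The sign characteristic [10] is a known obstruction to symmetric second-order realization; see Lancaster and Zaballa [11] and, in the context of balanced truncation, Dorschky, Reis, and Voigt [5]. We also mention the structured $\ell$-ifications of De Terán, Hernando, and Pérez [4]. They were designed for eigenvalue problems, but applying them to a Taylor polynomial of the inverse transfer function gives another route to the count $lj+1$ when $j$ is odd and no deflation occurs.

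In this paper, we replace $2j$ by the best possible guarantee, which grows with $l$, and we address the true Padé problem. Unlike in the unstructured case, the optimum takes different values on different open sets of systems. The structure we preserve is the Hermitian higher-order form of [7]. Semidefiniteness of the coefficients is not preserved, and we show that for RCL circuits no improvement of $2j$ can preserve it in general.

Section 2 states the problem, and Section 3 derives the inertia bounds behind our optimality statements. Section 4 proves the improved moment-matching theorem. Sections 5 and 6 treat Padé models of second-order and higher-order systems. Section 7 contains the hardness result, and Section 8 some concluding remarks.

We use the following notation. Matrices have entries in a fixed field $\mathbb F\in\{\mathbb R,\mathbb C\}$, so real symmetric systems get real symmetric models. For a Hermitian matrix $S$, the numbers of positive and negative eigenvalues are $\pi(S)$ and $\nu(S)$, and $\operatorname{sig}S=\pi(S)-\nu(S)$. For a rational matrix $C$, we set $C^*(z)=C(\bar z)^H$, and we call $C$ Hermitian if $C^*=C$. Order symbols in $z$ refer to $z\to\infty$. We write $z-A$ for $zI-A$.

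## 2 Hermitian systems and their reduced-order models

In this section, we fix the class of models and restate moment matching in terms of the inverse transfer function.

### 2.1 Systems and models

Let $l\ge2$. A Hermitian system of order $l$ and dimension $N$ with $m$ inputs has the transfer function
$$H(s)=D+G(s),\qquad G(s)=B^HP(s)^{-1}B. \tag{1}$$
Here $P$ is an $N\times N$ Hermitian matrix polynomial of degree at most $l$. We fix $s_0\in\mathbb R$ and assume throughout that
$$P(s_0)\text{ and }G(s_0)\text{ are nonsingular}. \tag{2}$$
This holds, for example, if $P(s_0)\succ0$ and $B$ has full column rank.

A *model of dimension $n$* is a Hermitian system $(\tilde P,\tilde B)$ of order $l$ and dimension $n$, with the same $D$ and with $\tilde P(s_0)$ nonsingular. It *matches $q$ moments* if $\tilde H(s)=H(s)+O((s-s_0)^q)$. It is a *Padé model* if $q$ is maximal for the given $n$.

RCL circuits lead to Hermitian *special second-order systems*,
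$$H(s)=D+B^H\bigl(sP_1+P_0+s^{-1}P_{-1}\bigr)^{-1}B=D+sG(s),$$
where $G$ is as in (1) with $P(s)=s^2P_1+sP_0+P_{-1}$. For these systems we assume $s_0\ne0$ and use models of the same special form. Matching $q$ moments of $H$ is then the same as matching $q$ moments of $G$. Hence all our results for $l=2$ apply to them.

Put $t=s-s_0$. The first-order formulation in [7] gives
$$H(s)-D=\sum_{i\ge0}h_it^i,\qquad h_i=(-1)^i\mathcal L\mathcal M^i\mathcal R .$$
Freund's model that matches $2j$ moments has dimension
$$n(j)=\operatorname{rank}\,[\mathcal R,\ \mathcal M\mathcal R,\ \dots,\ \mathcal M^{j-1}\mathcal R]\le jm .$$

### 2.2 Passage to the inverse

Put $z=1/t$, and define Hermitian $m\times m$ matrices $y_i$, $\mu_i$ and a rational function $\Phi$ by
$$G(s)^{-1}=\sum_{i\ge0}y_it^i,\qquad \mu_i=-y_{l+1+i},\qquad \Phi(z)=\sum_{i\ge0}\mu_iz^{-i-1}.$$

A *realization of size $k$* of $\mu_0,\dots,\mu_{M-1}$ is a pair $(Q,C)$ of matrix polynomials with the following properties. The polynomial $Q$ is $k\times k$, Hermitian, of degree $l$, and has a nonsingular leading coefficient. The polynomial $C$ is $k\times m$, and
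$$C^*Q^{-1}C=\text{polynomial}+\Phi(z)+O(z^{-M-1}). \tag{3}$$
The size can always be increased by appending a diagonal entry $z^l$ to $Q$ and a zero row to $C$.

**Proposition 1.** *Let $M\ge0$. A model of dimension $n$ that matches $l+1+M$ moments exists if, and only if, $n\ge m$ and $\mu_0,\dots,\mu_{M-1}$ has a realization of size $n-m$.*

*Proof.* For such a model, $\tilde G(s_0)$ is nonsingular, so $\tilde B$ has rank $m$. After a constant congruence, we have
$$\tilde B=\begin{bmatrix}I_m\\0\end{bmatrix},\qquad z^l\tilde P(s_0+1/z)=\begin{bmatrix}R&C^*\\C&Q\end{bmatrix}. \tag{4}$$
The coefficient of $z^l$ in $Q$ has determinant $\det\tilde P(s_0)\det\tilde G(s_0)\ne0$. Moreover,
$$z^l\tilde G^{-1}=R-C^*Q^{-1}C,\qquad z^lG^{-1}=\sum_{i=0}^ly_iz^{l-i}-\Phi .$$
The model matches $l+1+M$ moments exactly when these two functions differ by $O(z^{-M-1})$. This gives (3).

Conversely, assume (3). Replacing $C$ by its remainder after left division by $Q$ changes $C^*Q^{-1}C$ by a polynomial, so we may assume $\deg C<l$. Let $R$ be the sum of $\sum_{i\le l}y_iz^{l-i}$ and the polynomial part of $C^*Q^{-1}C$. The latter has degree at most $l-2$. Then (4) defines the required model. Its matrix $\tilde P(s_0)$ is block diagonal with nonsingular blocks. ∎

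## 3 First-order descriptions and inertia

In this section, we relate realizations to Hermitian matrix pencils.

### 3.1 Hermitian triples

A *triple* $(J,A,b)$ of size $\delta$ consists of a nonsingular Hermitian $\delta\times\delta$ matrix $J$, a matrix $A$ with $JA=A^HJ$, and a $\delta\times m$ matrix $b$. It *represents* $\mu_0,\dots,\mu_{M-1}$ if $b^HJA^ib=\mu_i$ for $i<M$. We write
$$\mathcal K_i=\operatorname{range}[b,Ab,\dots,A^{i-1}b],$$
and we use the block Hankel matrices
$$\mathcal H_{a,c}=[\mu_{i+i'}]_{0\le i<a,\ 0\le i'<c},\qquad \mathcal H_d=\mathcal H_{d,d},\qquad \mathcal H'_d=[\mu_{i+i'+1}]_{0\le i,i'<d}.$$

The whole sequence $(\mu_i)$ is represented by a triple. To see this, equip $\mathbb F[z]^m$ with the form $\sum f_i^H\mu_{i+i'}g_{i'}$ and factor out its radical. The quotient is finite-dimensional because $\Phi$ is rational. Let $A$ be multiplication by $z$, and let $b$ be the class of $I_m$. We call this the *full triple*. It satisfies $\dim\mathcal K_i=\operatorname{rank}\mathcal H_{\infty,i}$.

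**Proposition 2.** *For the full triple, $\dim\mathcal K_{j-1}\le n(j)-m$.*

*Proof.* The matrix $[h_{a+i}]_{a\ge0,\,0\le i<j}$ has rank at most $n(j)$. For a vector $(c_i)$ in its kernel, put $c(t)=\sum c_it^{j-1-i}$. Then $f=(H-D)c$ is a polynomial of degree at most $j-2$, say $f=\sum f_it^{j-2-i}$.

Now $G^{-1}f$ equals $c$, or $sc$ for a special second-order system. In both cases it has degree at most $j$. Hence $\sum_iy_{a+i}f_i=0$ for all $a\ge3$, and so $(f_i)\in\ker\mathcal H_{\infty,j-1}$. The map $c\mapsto f$ is injective. Therefore
$$\operatorname{rank}\mathcal H_{\infty,j-1}\le(j-1)m-(jm-n(j))=n(j)-m .\qquad∎$$

### 3.2 Inertia bounds

The next proof uses the classical Hermitian linearization of a matrix polynomial [10].

**Proposition 3.** *If $\mu_0,\dots,\mu_{M-1}$ has a realization of size $k$, then it is represented by a triple of size $lk$ such that*
$$\pi\bigl(J\,r(A)\bigr)\le k\left\lceil\frac{l+e}2\right\rceil \tag{5}$$
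*for all $0\le e\le l$ and all real polynomials $r$ of degree at most $e$.*

*Proof.* On the $lk$-dimensional space $\mathbb F[z]^k/Q\,\mathbb F[z]^k$, let $[f,g]$ be the coefficient of $z^{-1}$ in $f^*Q^{-1}g$. This is a well-defined Hermitian form. Its matrix $J$ in the monomial basis is block anti-triangular with nonsingular anti-diagonal blocks. Let $A$ be multiplication by $z$, and let $b$ be the class of $C$. By (3), this triple represents the sequence.

If $f$ and $g$ have degree less than $\lfloor(l-e)/2\rfloor$, then $f^*Q^{-1}rg=O(z^{-2})$. So the form $Jr(A)$ vanishes on a subspace of dimension $k\lfloor(l-e)/2\rfloor$, and (5) follows. ∎

Replacing $r$ by $-r$ gives the same bound for $\nu$.

## 4 Matching more than twice as many moments

In this section, we improve the moment-matching property of [7] without increasing the dimension. The idea is to project with a basis that depends polynomially on the frequency. One state variable then carries about $l/2$ Krylov vectors.

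### 4.1 Projection with a polynomial basis

Consider the full triple. Scan the columns of $[b,Ab,A^2b,\dots]$ from left to right, deleting each column that depends on earlier ones. This gives integers $\gamma_1,\dots,\gamma_m$ such that, for every $d$, the vectors $A^ib_a$ with $i<\min(d,\gamma_a)$ form a basis of $\mathcal K_d$.

Fix $p\ge1$ and put $d=p(j-1)$. Let $W$ be the matrix with columns $A^{pi}b_a$, where $pi<\min(d,\gamma_a)$. By Proposition 2, the number $k$ of these columns satisfies
$$k\le\sum_a\min(j-1,\gamma_a)=\dim\mathcal K_{j-1}\le n(j)-m. \tag{6}$$

**Proposition 4.** *Suppose that $2p\le l$, or that $2p=l+1$ and $W^HJW$ is nonsingular. Then $\mu_0,\dots,\mu_{2d-1}$ has a realization of size $k$.*

*Proof.* If $j=1$ or $b=0$, there is nothing to prove. Otherwise $b=WE$ for some matrix $E$. Choose a matrix $\hat A$ that maps $\mathcal K_d$ into itself and agrees with $A$ on $\mathcal K_{d-1}$.

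The columns of $W,\hat AW,\dots,\hat A^{p-1}W$ span $\mathcal K_d$. Hence there is a $k\times k$ polynomial $\Pi(z)=\sum_{i\le p}\Pi_iz^i$ with $\Pi_p=I$ and $\sum_i\hat A^iW\Pi_i=0$. It follows that
$$\Psi(z)=(z-\hat A)^{-1}W\,\Pi(z)$$
is a polynomial of degree $p-1$ with leading coefficient $W$.

Let $T(z)=J(z-A)$. Put $\omega=z^{l-2p}$ if $2p\le l$, and $\omega=0$ otherwise. Define
$$Q=\Psi^*T\Psi+\omega\,\Pi^*\Pi,\qquad C=\Psi^*Jb+\omega\,\Pi^*E. \tag{7}$$
Then $Q$ is Hermitian of degree $l$. Its leading coefficient is $I$ if $2p\le l$, and $W^HJW$ otherwise.

Put $x=\Pi^{-1}E$, so that $\Psi x=(z-\hat A)^{-1}b$. Since $\hat A^ib=A^ib$ for $i<d$, we have
$$\Theta:=(z-A)^{-1}b-\Psi x=O(z^{-d-1}).$$
Using $\Phi=b^HJ(z-A)^{-1}b$ and expanding, we obtain
$$C-Qx=\Psi^*T\Theta=O(z^{p-d-1}),$$
$$C^*x+x^*C-x^*Qx=\Phi-\Theta^*T\Theta+\omega E^HE .$$
Therefore
$$C^*Q^{-1}C=\omega E^HE+\Phi-\Theta^*T\Theta+(C-Qx)^*Q^{-1}(C-Qx).$$
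The last two terms are $O(z^{-2d-1})$, because $Q^{-1}=O(z^{-l})$ and $2p\le l+1$. This is (3) with $M=2d$. ∎

The construction applies to any finite Hermitian sequence extended by zeros. Together with (4), it shows that every finite Hermitian sequence is the initial part of the sequence $(\mu_i)$ of some system. The $\mu_i$ depend continuously on the system. So a nonempty open set of finite sequences gives a nonempty open set of systems in every sufficiently large dimension $N$. We call a property *generic* if it holds outside the zero set of a nonzero real polynomial in finitely many $\mu_i$.

### 4.2 The optimal guarantee

For odd $l$, we say that a *breakdown* occurs if $W^HJW$ is singular for $p=(l+1)/2$. If $\mathcal H_d$ is nonsingular, then $W^HJW=[\mu_{p(i+i')}]_{0\le i,i'<j-1}$. Hence generically there is no breakdown. Define
$$q_*(j)=\begin{cases}lj+1&\text{if $l$ is even},\\ (l+1)j&\text{if $l$ is odd}.\end{cases}$$

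**Theorem 1.** *Let $l\ge2$ and $j\ge1$.*

*(a) If $l$ is even, or if $l$ is odd and no breakdown occurs, then there is a model of dimension $n(j)$ with*
$$\tilde H(s)=H(s)+O\bigl((s-s_0)^{q_*(j)}\bigr).$$
*In case of a breakdown, there is still a model of dimension $n(j)$ that matches $(l-1)j+2$ moments. In all cases, more than $2j$ moments are matched.*

*(b) For all systems in a nonempty open set, no model of dimension at most $jm$ matches more than $q_*(j)$ moments.*

*Proof.* By (6) and Propositions 1 and 4, a model of dimension $n(j)$ matches $l+1+2p(j-1)$ moments. The choices $p=l/2$, $p=(l+1)/2$, and $p=(l-1)/2$ give (a).

For (b), put $d=\lceil l/2\rceil(j-1)$, so that $q_*(j)=l+1+2d$. Consider the systems with $\mathcal H_{d+1}\succ0$. Suppose that a model of dimension at most $jm$ matches $q_*(j)+1$ moments. By Propositions 1 and 3, some triple with $\pi(J)\le dm$ represents $\mu_0,\dots,\mu_{2d}$. But $\mathcal H_{d+1}$ is a Gram matrix for $J$, so $\pi(J)\ge(d+1)m$. This is a contradiction. ∎

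For example, let $m=1$ and $l=j=2$. With $\hat A=0$, formula (7) gives $Q=z^2+\mu_0z-\mu_1$ and $C=z+\mu_0$. The resulting two-dimensional model matches five moments.

### 4.3 Remarks on the assumptions

The breakdown condition cannot be dropped. Let $M=l(j-1)+1$, $\mu_0=\dots=\mu_{M-2}=0$, and $\mu_{M-1}=I$. For any representing triple, the Gram matrix of $[b,\dots,A^{M-1}b]$ is block anti-triangular and nonsingular. So the triple has size at least $Mm>l(j-1)m$, and models of dimension $jm$ match at most $lj+1$ moments.

If the feedthrough may be changed, then part (a), with dimension $jm$, needs no assumption on $G(s_0)$. Replace $D$ by $D-\alpha I$ and $G$ by $G+\alpha I$ for a suitable real $\alpha$. For special second-order systems, use $G+\alpha I/s$. The construction uses only that this function is rational, Hermitian, and nonsingular at $s_0$.

Finally, any improvement of $2j$ for RCL circuits must give up semidefiniteness in some cases. Let $P=K_0+tK_1+t^2K_2$, $P^{-1}B=\sum x_it^i$, $x_{-1}=0$, and $G=\sum g_it^i$. Then
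$$g_{a+c}=x_a^HK_0x_c-x_{a-1}^HK_2x_{c-1}.$$
Indeed, this holds for $a=0$, and the recurrence for the $x_i$ shows that the right side depends only on $a+c$.

So for a model of dimension $jm$ with $\tilde K_2\succeq0$, the matrix $[\tilde g_{a+c}]_{0\le a,c\le j}$ has at most $jm$ positive eigenvalues. Now take an RL circuit, for which $K_2=0$, such that $K_0\succ0$ and $[x_0,\dots,x_j]$ has full column rank. Its matrix $[g_{a+c}]_{0\le a,c\le j}$ is positive definite, and it remains so when small capacitances are added. Hence no model of dimension $jm$ with $\tilde K_2\succeq0$ matches $2j+1$ of its moments.

## 5 Padé models of second-order systems

Theorem 1 describes the worst case. In this section, we take $l=2$ and find the optimum for each individual system, with no genericity assumption.

### 5.1 Triples of least inertia

For $M\ge1$, put
$$d=\lceil M/2\rceil,\qquad \rho=\sum_{i=0}^{d-1}\bigl(\operatorname{rank}\mathcal H_{M-i,\,i+1}-\operatorname{rank}\mathcal H_{M-i,\,i}\bigr). \tag{8}$$
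Such rank sums come from partial realization theory [15]. For the related scalar indefinite moment problem, see [3]. We need the following auxiliary statement.

**Proposition 5.** *Every triple that represents $\mu_0,\dots,\mu_{M-1}$ satisfies*
$$\pi(J)\ge\rho-\nu(\mathcal H_d),\qquad \nu(J)\ge\rho-\pi(\mathcal H_d).$$
*Some representing triple attains both bounds and has $\dim\ker(A-\lambda)\le m$ for all $\lambda$.*

*Proof.* The matrix $[b,\dots,A^{M-i-1}b]^HJ$ maps $\mathcal K_{i+1}$ and $\mathcal K_i$ onto the ranges of the two matrices in the $i$-th term of (8). So that term is at most $\dim\mathcal K_{i+1}-\dim\mathcal K_i$, and $\dim\mathcal K_d\ge\rho$. The form $J$ has $\nu(\mathcal H_d)$ negative squares on $\mathcal K_d$. It is therefore nonnegative on a subspace of dimension at least $\rho-\nu(\mathcal H_d)$. Since $J$ is nonsingular, the first bound follows. The second is symmetric.

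For the construction, regard $\mathcal Z_i=\ker\mathcal H_{M-i,i+1}$ as a space of vector polynomials of degree at most $i$. Let $\mathcal Y_i$ be the space of their coefficients of $z^i$. Then $z\mathcal Z_i\subseteq\mathcal Z_{i+1}$ and $\mathcal Y_i\subseteq\mathcal Y_{i+1}$. Moreover, $m-\dim\mathcal Y_i$ is the $i$-th term of (8).

For $i=0,\dots,d-1$ in turn, choose elements of $\mathcal Z_i$ whose coefficients of $z^i$ extend the basis of $\mathcal Y_{i-1}$ already chosen to a basis of $\mathcal Y_i$, where $\mathcal Y_{-1}=0$. Let $\mathcal N$ be the $\mathbb F[z]$-module that they generate. Let $\mathcal P_d$ be the space of vector polynomials of degree less than $d$.

The generators $f$ have independent leading coefficients. Hence the vectors $z^af$ of degree less than $d$ form a basis of $\mathcal N\cap\mathcal P_d$, and
$$\mathcal U=\mathcal P_d/(\mathcal N\cap\mathcal P_d)$$
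has dimension $\rho$. Each of these vectors lies in some $\mathcal Z_i$ with $i<d$, so it is annihilated by the first $M-d+1$ block rows of the Hankel matrix. Consequently $\mathcal H_d$ defines a form on $\mathcal U$, and so does $\mathcal H_d'$ if $M=2d$.

Adjoin to $\mathcal U$ a space dual to the radical of the form $\mathcal H_d$. This gives a space $\mathcal X$ with a nondegenerate form $J$ that attains both bounds. Let $\mathcal U^-$ be the image of $\mathcal P_{d-1}$. Multiplication by $z$ is well defined from $\mathcal U^-$ to $\mathcal U$. Prescribe
$$x^HSv=x^HJ(zv)\qquad(x\in\mathcal X,\ v\in\mathcal U^-).$$
If $M=2d$, also prescribe that $S$ is the form $\mathcal H_d'$ on $\mathcal U$. By the Hankel structure, these prescriptions are consistent with each other and with $S=S^H$. Complete $S$ to a Hermitian matrix in a basis adapted to $\mathcal U^-\subseteq\mathcal U\subseteq\mathcal X$.

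Let $A=J^{-1}S$, and let $b$ be the class of $I_m$. Then $A^ib$ is the class of $z^iI_m$ for $i<d$, so the triple represents the sequence.

This triple has the least possible size. Restricting it to the span of all $A^ib$ and factoring out the radical gives another representing triple. So this span is all of $\mathcal X$, and $[A-\lambda,\ b]$ has full row rank for every $\lambda$. This proves the last claim. ∎

### 5.2 Recovering the second-order form

**Proposition 6.** *Let $J$ and $S$ be Hermitian of size $2k$. Suppose that $\pi(J)=\nu(J)=k$ and that $\operatorname{rank}(S-\lambda J)\ge k$ for all real $\lambda$. Then there is a $2k\times k$ matrix $U$ with $U^HJU=0$ and $U^HSU$ nonsingular.*

*Proof.* View $u^HJu$ as a real quadratic polynomial. It is nondegenerate and indefinite, so it divides every real polynomial that vanishes on its zero set. Since $S$ is not a multiple of $J$, there is a vector $u$ with $u^HJu=0$ and $u^HSu\ne0$. This settles $k=1$.

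Let $k\ge2$. Then $u^HJu$ is irreducible. So we can also arrange that $u^HJ$ does not vanish on any of the finitely many nonzero kernels of $S_\lambda=S-\lambda J$, $\lambda\in\mathbb R$. Let
$$\mathcal X'=\{x:\ u^HJx=u^HSx=0\}.$$
This is the $J$-orthogonal complement of the indefinite plane spanned by $u$ and $J^{-1}Su$. Thus $J$ has inertia $(k-1,k-1)$ on $\mathcal X'$.

Since $u^HS_\lambda u\ne0$, the form $S_\lambda$ has rank $\operatorname{rank}S_\lambda-1$ on $\mathcal V=\{x:u^HS_\lambda x=0\}$. The space $\mathcal X'$ is a hyperplane in $\mathcal V$. If $S_\lambda$ is singular, then $\mathcal V=\mathcal X'+\ker S_\lambda$, so the rank on $\mathcal X'$ is still at least $k-1$. If $S_\lambda$ is nonsingular, the rank on $\mathcal X'$ is at least $2k-3\ge k-1$. By induction we obtain $U'$ in $\mathcal X'$, and we take $U=[u,U']$. ∎

**Theorem 2.** *Let $l=2$, $n\ge2m$, and $q\ge4$. Define $d$ and $\rho$ by (8) with $M=q-3$. A model of dimension $n$ that matches $q$ moments exists if, and only if,*
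$$n\ \ge\ m+\rho-\min\{\pi(\mathcal H_d),\nu(\mathcal H_d)\}. \tag{9}$$

*Proof.* Put $k=n-m$. By Propositions 1 and 3, a model gives a representing triple with $\pi(J),\nu(J)\le k$. Proposition 5 then gives (9).

Conversely, assume (9) and take the triple of Proposition 5. Enlarge $J$ to inertia $(k,k)$ by adding $1\times1$ blocks. Give them new, distinct real eigenvalues in $A$ and zero rows in $b$. Then $\dim\ker(A-\lambda)\le m\le k$, so Proposition 6 applies with $S=JA$.

The Gram matrix of $[U,AU]$ is nonsingular. Hence we can write
$$A^2U+AU\Pi_1+U\Pi_0=0,\qquad b=UC_0+AUC_1 .$$
With $\Pi=z^2I+z\Pi_1+\Pi_0$, we have $(z-A)^{-1}U\Pi=(z+A)U+U\Pi_1$. It follows that $Q=\Pi\,(U^HSU)^{-1}$ satisfies
$$Q^{-1}=U^HJ(z-A)^{-1}U .$$
So $Q$ is Hermitian and quadratic, with a nonsingular leading coefficient.

Put $C=C_0+zC_1$. Then $UC=b+(z-A)UC_1$, and so $C^*Q^{-1}C$ differs from $b^HJ(z-A)^{-1}b$ by a polynomial. Proposition 1 gives the model. ∎

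If $\mathcal H_d$ is nonsingular, then $\rho=dm$, and (9) reads
$$n\ge m+\max\{\pi(\mathcal H_d),\nu(\mathcal H_d)\}.$$
Thus, generically, a Padé model matches exactly $2d+3$ moments, where $d$ is the largest integer satisfying this inequality.

For $n=jm$ with $j\ge2$, this is an odd number between $2j+1$ and $4j-1$. Each of these numbers occurs on an open set. Indeed, the block pivots of the Hankel matrix can be prescribed through $\mu_0,\mu_2,\dots$. For $j-1\le d\le2j-2$, take $d-j+1$ negative definite pivots followed by $j$ positive definite ones.

For instance, if $m=1$ and $n=2$, then seven moments can be matched when $\mu_0\mu_2<\mu_1^2$, and only five when $\mu_0\mu_2>\mu_1^2$.

## 6 Padé models of higher-order systems

In this section, $l\ge2$ is arbitrary. For $l\ge3$, the order in which signs occur along the real spectrum also matters.

### 6.1 Sign sequences and walks

Let $(J,A,b)$ be a triple of size $\delta\ge1$ whose eigenvalues are simple. Let $c$ be the number of nonreal conjugate pairs. List the real eigenvalues in increasing order, and attach to each the sign of $v^HJv$, where $v$ is its eigenvector. This gives the *sign sequence* $\sigma_1,\dots,\sigma_{\delta-2c}$.

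A walk in $\{0,1,\dots,k\}$ with steps $\pm1$ and starting point $w_0$ is called *admissible* if it ends at $w_0$ for even $l$, and at $k-w_0$ for odd $l$. Its length is then congruent to $lk$ modulo 2.

**Proposition 7.** *Suppose that the sign sequence is a subsequence of the steps of an admissible walk of length $lk-2c$. Then there is a realization $(Q,C)$ of size $k$ such that $C^*Q^{-1}C-b^HJ(z-A)^{-1}b$ is a polynomial.*

*Proof.* Attach increasing real nodes to the steps, such that the steps of the sign sequence get their eigenvalues. We distribute the nodes among $k$ scalar polynomials $\chi_1,\dots,\chi_k$.

Initially, call the indices $1,\dots,w_0$ positive and the others negative. Give the $i$-th up-step to the index $w_0+i$ and the $i$-th down-step to the index $i$, both modulo $k$. After $u$ up-steps and $v$ down-steps, the positive indices are $v+1,\dots,w_0+u$ modulo $k$. Since the walk stays in $[0,k]$, each step changes the sign of its index in the direction of the step.

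No index gets more than $l$ steps. For even $l$, there are at most $lk/2$ steps of each kind, so each index gets at most $l/2$ of each. For odd $l$, the totals satisfy
$$w_0+u\le(l+1)k/2,\qquad v\le(l-1)k/2+w_0 .$$
So an index $a\le w_0$ gets at most $(l-1)/2$ up-steps, and an index $a>w_0$ gets at most $(l-1)/2$ down-steps. The steps of one index alternate, which proves the claim.

Call an index exceptional if its number of steps is not congruent to $l$ modulo 2. By admissibility, equally many exceptional indices end positive and negative. Form pairs with opposite final signs, and assign the degrees $l+1$ and $l-1$ within each pair. Assign the degree $l$ to all other indices.

The degrees add up to $lk$. Hence the $c$ conjugate pairs of eigenvalues can be distributed so that every index has as many nodes as its degree. Let $\chi_a$ be the real polynomial with these nodes as roots and with the final sign of $a$ as its leading coefficient. At a real node, $\chi_a'$ has the sign of the step.

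Next we choose row polynomials $C_a$ by interpolation at the roots of $\chi_a$. The residues of $b^HJ(z-A)^{-1}b$ have rank at most one.

- At a real eigenvalue $\lambda$ with sign $\sigma$, the residue is $\sigma\beta^H\beta$ for a row $\beta$. Put $C_a(\lambda)=|\chi_a'(\lambda)|^{1/2}\beta$.
- At any other real node, put $C_a(\lambda)=0$.
- For a conjugate pair, write the residue at $\lambda$ as $\hat\beta^H\beta$. Put $C_a(\lambda)=\alpha\beta$ and $C_a(\bar\lambda)=\bar\alpha\hat\beta$, where $\alpha^2=\chi_a'(\lambda)$.

If $\mathbb F=\mathbb R$, the residues are symmetric, so we can take $\hat\beta=\bar\beta$ and $C_a$ real. The function $\sum_aC_a^*C_a/\chi_a$ now has the same principal parts as $b^HJ(z-A)^{-1}b$.

It remains to correct the degrees in $\operatorname{diag}(\chi_a)$. For an exceptional pair $(\chi,\hat\chi)$ of degrees $(l+1,l-1)$, we use
$$\begin{bmatrix}1&z\\0&1\end{bmatrix}\begin{bmatrix}\chi&0\\0&\hat\chi\end{bmatrix}\begin{bmatrix}1&0\\z&1\end{bmatrix}=\begin{bmatrix}\chi+z^2\hat\chi&z\hat\chi\\z\hat\chi&\hat\chi\end{bmatrix}.$$
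The terms of degree $l+1$ cancel, and the coefficient of $z^l$ has determinant $-1$. Multiplying the two corresponding rows of $C$ by the left factor leaves $C^*Q^{-1}C$ unchanged. ∎

Let $\pi_e$ be $c$ plus the greatest length of a subsequence of the sign sequence with at most $e$ sign changes. Define
$$\kappa=\max\Bigl\{\Bigl\lceil\frac\delta l\Bigr\rceil,\ \max_{\substack{0\le e\le l-2\\ e\equiv l\ (\mathrm{mod}\ 2)}}\Bigl\lceil\frac{2\pi_e}{l+e}\Bigr\rceil\Bigr\}. \tag{10}$$

There is a real polynomial $r$ of degree at most $e$ that vanishes at no eigenvalue and has the signs of a longest such subsequence at the corresponding eigenvalues. Each conjugate pair contributes one positive square to $Jr(A)$. So for this $r$ we have
$$\pi_e\le\pi(Jr(A)). \tag{11}$$

**Proposition 8.** *The assumption of Proposition 7 holds for every $k\ge\kappa$.*

*Proof.* It suffices to find an admissible walk of length at most $lk-2c$ that contains the sign sequence, since we can then append pairs of opposite steps. Note that $2\pi_e\le(l+e)k$ for all $e\equiv l\pmod 2$. For $e\ge l$, this follows from $\pi_e\le\delta\le lk$.

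Start at $w\in\{0,\dots,k\}$ and follow the sign sequence. Whenever a step would leave $[0,k]$, insert the opposite step before it. We call this a reflection, at the top or at the bottom. Let $\varphi(w)$ be the end point. Then $\varphi(w+1)-\varphi(w)\in\{0,1\}$. If this difference is 1, neither of the two walks has a reflection, because a reflection would merge them.

For even $l$, the monotone map $\varphi$ has a fixed point, which gives an admissible walk. For odd $l$, there are two possibilities. Either $w+\varphi(w)=k$ for some $w$, which again gives an admissible walk, or $w+\varphi(w)$ jumps from $k-1$ to $k+1$. In the latter case, the lower walk has no reflection and becomes admissible after one more up-step. Then $\delta+1\equiv lk\pmod2$, so $\delta+1\le lk$, and we are done.

Now consider an admissible walk obtained with $I$ reflections. We must show $\delta+I\le lk$, and we may assume $I>0$. Group the reflections into maximal runs of the same kind. Let $\tau_1,\dots,\tau_g$ be the kinds, with $+1$ for the top. Cut the sign sequence after the last reflection of each run. This gives $g+1$ segments, the last of which may be empty.

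Put $\tau_{g+1}=(-1)^l\tau_1$, and let $e$ be the number of sign changes in $\tau_1,\dots,\tau_{g+1}$. Then $e\equiv l\pmod 2$. Let $I_i$ be the number of reflections in segment $i$, and put $u_0=w_0-k/2$. The sum of $\tau_i\sigma_a$ over segment $i$ equals
$$\begin{cases}I_1+k/2-\tau_1u_0&\text{for }i=1,\\ I_i+k&\text{for }1<i\le g,\\ \tau_1u_0-\tau_g\tau_{g+1}k/2&\text{for }i=g+1.\end{cases}$$
These numbers add up to $I+ek$.

So the signs that agree with the $\tau_i$ of their segment form a subsequence of length $(\delta-2c+I+ek)/2$ with at most $e$ sign changes. Hence $\delta+I+ek\le2\pi_e\le(l+e)k$. ∎

### 6.2 The least dimension

If $\mathcal H_d$ is nonsingular, then
$$\bigl(\mathcal H_d,\ \mathcal H_d^{-1}\mathcal H_d',\ [I_m,0,\dots,0]^T\bigr) \tag{12}$$
is a triple that represents $\mu_0,\dots,\mu_{2d-1}$. It is the ordinary first-order Padé approximant of $\Phi$, of the kind computed by Lanczos methods [6]. Every triple of size $dm$ that represents these $2d$ matrices equals (12) in the basis $[b,\dots,A^{d-1}b]$.

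Generically, $\mathcal H_d$ is nonsingular and (12) has simple eigenvalues. Moreover, every sign sequence of length $dm$ occurs on an open set. To see both facts, let $J$ be diagonal with the given signs, let $A$ be diagonal with increasing entries, and let the rows of $b$ run cyclically through the unit vectors. Then $[b,\dots,A^{d-1}b]$ is a permuted direct sum of nonsingular Vandermonde matrices.

Let $n_{\min}(q)$ be the least dimension of a model that matches $q$ moments.

**Theorem 3.** *Let $M=q-l-1\ge1$ and $d=\lceil M/2\rceil$. Suppose that $\mathcal H_d$ is nonsingular and that (12) has simple eigenvalues. Let $\kappa$ be the number (10) for this triple.*

*(a) We have*
$$m+\kappa-\lceil m/2\rceil\ \le\ n_{\min}(q)\ \le\ m+\kappa .$$

*(b) If $l=2$, or if $l=3$ and $q$ is even, then $n_{\min}(q)=m+\kappa$.*

*(c) Let $j\ge2$ and $q=2lj-l+1$. A model of dimension $jm$ that matches $q$ moments exists if, and only if, $\kappa=(j-1)m$. This condition holds on a nonempty open set of systems and fails on another. If $\mathcal H_{d+1}$ is nonsingular, no model of dimension $jm$ matches more than $q$ moments.*

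*Proof.* The upper bound in (a) follows from Propositions 8, 7, and 1.

For the lower bound, put $k=n_{\min}(q)-m$ and take the triple of Proposition 3. Since $\mathcal H_d$ is a nonsingular Gram matrix for it, we have $dm\le lk$. Let $e$ be as in (10), and let $r$ be as in (11).

If $2d'-2+e\le M-1$, then the Gram matrix of $[b,\dots,A^{d'-1}b]$ for the form $Jr(A)$ depends only on $\mu_0,\dots,\mu_{M-1}$. It is therefore the same for this triple and for (12). In (12), these columns span a subspace of codimension $(d-d')m$. So (5) and (11) give
$$\pi_e\le k(l+e)/2+(d-d')m .$$
For $d'\le0$, this inequality is trivial.

We may always take $d-d'=\lceil e/2\rceil$. Since $e\le l-2$, we have $2\lceil e/2\rceil\le(l+e)/2$. Thus $2\pi_e/(l+e)\le k+m/2$, which proves (a). In the cases listed in (b), we may take $d'=d$, and we obtain $\kappa\le k$.

In (c), put $k=(j-1)m$. Then $M=2d$ and $dm=lk$, so $\kappa\ge k$. If a model exists, the triple of Proposition 3 is (12) up to a change of basis, and (5) and (11) give $\kappa\le k$. The converse follows from (a).

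If all $dm$ eigenvalues are real with alternating signs, then $\pi_e\le\lfloor(lk+e+1)/2\rfloor\le k(l+e)/2$, so $\kappa=k$. If all are real with the same sign, then $\pi_e=lk$, so $\kappa>k$.

Finally, matching $q+1$ moments would make $\mathcal H_{d+1}$ a Gram matrix in a space of dimension $dm$. It would then be singular. ∎

## 7 Hardness of the exact problem

Criterion (9) can be checked in polynomial time for rational data. In this section, we show that it has no efficiently computable counterpart for $l\ge3$, unless P = NP.

**Theorem 4.** *Fix $l\ge3$, $\mathbb F=\mathbb R$, and $s_0=0$. Given a system with rational entries and integers $n$ and $q$, it is NP-hard to decide whether some model of dimension $n$ matches $q$ moments. This remains true under the assumptions of Theorem 3.*

*Proof.* We reduce from Set Splitting with sets of size two or three, which is NP-complete [9, Problem SP4]. Given such subsets $S$ of $\{1,\dots,m\}$, one asks for a vector $\xi\in\{\pm1\}^m$ that is constant on none of them. The first unmatched moment will play the role of $\xi\xi^T$.

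*Step 1: Tests.* Put $\varepsilon=1/(16m)$ and $\eta=\varepsilon/4$. A test $(Z,\theta,u)$ of width $g$ consists of an $m\times g$ matrix $Z$, a threshold $\theta$, and an integer $u$. A symmetric matrix $X$ passes it if $Z^TXZ$ has at most $u$ eigenvalues above $\theta$ and at most $k-u$ below $\theta$. We use the tests
$$(I,\,m+1,\,0),\quad(I,\,-\varepsilon,\,k),\quad(I,\,m-\varepsilon,\,k-m+1),\quad(e_a,\,1+\varepsilon,\,0),\quad(\mathbf 1_S,\,2,\,0)$$
for all unit vectors $e_a$ and the indicator vectors $\mathbf 1_S$ of all given sets. Here $k$ is the least multiple of $m$ that is at least their total width. Repeat a test of width one until the total width is $\lfloor(l-1)/2\rfloor k$.

If $\xi$ is a splitting, then $\xi\xi^T$ passes all tests, and all the eigenvalues involved are at distance at least $\varepsilon$ from their thresholds.

Conversely, suppose that $X$ passes all tests with the thresholds relaxed by $\varepsilon$. Then $X'=X+2\varepsilon I$ is positive semidefinite, has diagonal entries at most $1+4\varepsilon$, and has an eigenvalue at least $m$. So $X'\succeq\xi\xi^T$ for a vector $\xi$ with $\|\xi\|^2\ge m$ and $\xi_a^2\le1+4\varepsilon$. It follows that $\xi_a^2\ge3/4$ for all $a$. Since $(\mathbf 1_S^T\xi)^2\le2+7\varepsilon<3$, the signs of $\xi$ form a splitting.

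*Step 2: A diagonal pencil.* We define $T(x)=J(x-A)$ of size $lk$, with $J=\operatorname{diag}(\pm1)$, from the following blocks:

- for each test, a block $\operatorname{diag}\bigl((x-x_i)I_g,\ (x_i+\theta-x)I_g\bigr)$;
- $k$ rising entries $x-x_i$;
- for even $l$, also $k$ falling entries $x_i-x$.

The centers $x_i$ are the numbers $L,2L,3L,\dots$, where $L$ is a large integer. They are ordered so that exactly $u$ rising entries precede the test $(Z,\theta,u)$, and the falling entries come last. Let $V$ be the $lk\times m$ matrix that has $Z^T$ in the first half of each test block and zeros elsewhere.

Put $d=lk/m$. Change the diagonal entries of $A$ by rational amounts at most $1/L$ so that they become distinct. Then replace $V$ by $V+\alpha V'$, where the rows of $V'$ run cyclically through the unit vectors. The determinant of $[V,AV,\dots,A^{d-1}V]$ is a polynomial of exact degree $lk$ in $\alpha$. By trying $lk+1$ rational values in $(0,1/L]$, we make it nonzero.

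For symmetric $X$, put
$$A_X=A+JVXV^T,\qquad w_X(x)=\pi\bigl(J(x-A_X)\bigr)-\nu(J).$$
Note that $J(x-A_X)=T(x)-VXV^T$. We need two estimates. In both, the error terms are bounded by a fixed polynomial in $k$ divided by $L$. So an integer $L$ of polynomial size suffices.

(i) Let $\|X\|\le m+2$. If $x=x_i+y$, where $x_i$ is the center of a test and $|y|\le L/2$, then
$$w_X(x)=u-g+\pi\bigl(\operatorname{diag}(yI-Z^TXZ,\ (\theta-y)I)+E\bigr),\qquad\|E\|<\eta. \tag{13}$$
For all other $x$, we have $0\le w_X(x)\le k$.

Indeed, all entries of $T(x)$ outside the block with the nearest center have modulus at least $L/4$, whereas $\|VXV^T\|$ is bounded by a polynomial in $k$. Eliminating these entries by a Schur complement gives both assertions.

(ii) Let $X$ be arbitrary and $\eta\le\tau\le2\eta$. Put $x=x_i+y$, with $y=\theta+\tau$ for the first test and $y=\theta-\tau$ for the second. Then $\Lambda=V^TT(x)^{-1}V$ is nonsingular and $\|\Lambda^{-1}-yI\|<\eta$. Splitting the space into $\ker V^T$ and the range of $T(x)^{-1}V$ gives
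$$\pi(T(x)-VXV^T)=\pi(T(x))-\pi(\Lambda)+\pi(\Lambda^{-1}-X).$$
For the first and the second test, respectively, this means
$$w_X(x)=\pi(\Lambda^{-1}-X)-m\le0,\qquad w_X(x)=k+\pi(\Lambda^{-1}-X)\ge k. \tag{14}$$

*Step 3: The system.* Define $b$ by $V^TA^ib=0$ for $i<d-1$ and $V^TA^{d-1}b=I$, and put $\mu_i=b^TJA^ib$. The pair
$$Q=z^{l-1}JA^{l-1}(z-A),\qquad C=z^{l-1}b$$
realizes the whole sequence. With $y_0=I$ and $y_1=\dots=y_l=0$, the proof of Proposition 1 produces a rational system with these $\mu_i$ in polynomial time. We take $n=m+k$ and $q=l+2d$, so that $M=2d-1$.

The product $[V,\dots,A^{d-1}V]^T[b,\dots,A^{d-1}b]$ is block anti-triangular and nonsingular. So $[b,\dots,A^{d-1}b]$ is nonsingular, and the assumptions of Theorem 3 hold.

Furthermore, $A_X^ib=A^ib$ for $i<d$. Hence $(J,A_X,b)$ represents $\mu_0,\dots,\mu_{2d-2},\ \mu_{2d-1}+X$. By the remark after (12), every triple of size $lk$ that represents $\mu_0,\dots,\mu_{2d-2}$ is one of these, up to a change of basis.

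*Step 4: A splitting gives a model.* The discriminant of the characteristic polynomial of $A_X$ is a polynomial in $X$ that is nonzero at $X=0$. So we can choose $X$ near $\xi\xi^T$ such that $A_X$ has simple eigenvalues, $\|X\|\le m+2$, and all tests are passed with a margin greater than $2\eta$.

Consider the matrix in (13). If $y\ge\theta+\eta$, it has at most $g$ positive eigenvalues. Otherwise, their number is at most $g$ plus the number of eigenvalues of $Z^TXZ$ below $\theta+2\eta$. In both cases $w_X(x)\le k$. The symmetric argument gives $w_X(x)\ge0$.

At each real eigenvalue of $A_X$, the function $w_X$ jumps by the sign of that eigenvalue. It starts at $0$ and ends at $\operatorname{sig}J$, which is $0$ for even $l$ and $k$ for odd $l$. So the sign sequence is itself an admissible walk of length $lk-2c$. Propositions 7 and 1 give the model.

*Step 5: A model gives a splitting.* By Propositions 1 and 3 and Step 3, some triple $(J,A_X,b)$ satisfies (5). We claim that
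$$|w_X(x')-w_X(x)|\le k \tag{15}$$
whenever $x<x'$ are not eigenvalues of $A_X$. For odd $l$, this follows from (5) with $e=1$.

For even $l$, put $T_X(x)=J(x-A_X)$. The two Schur complements of
$$\begin{bmatrix}T_X(x)&T_X(x)\\T_X(x)&T_X(x')\end{bmatrix}$$
give
$$\operatorname{sig}T_X(x')-\operatorname{sig}T_X(x)=\operatorname{sig}J-\operatorname{sig}\bigl(J(x-A_X)(x'-A_X)\bigr).$$
Here $\operatorname{sig}J=0$, and the last term has modulus at most $2k$ by (5) with $e=2$. This proves (15).

In what follows, choose $\tau\in[\eta,2\eta]$ so that eigenvalues of $A_X$ are avoided. By (15), equality holds in both parts of (14). Hence
$$-(\varepsilon+3\eta)I\preceq X\preceq(m+1+3\eta)I,$$
and $0\le w_X\le k$ away from the eigenvalues. In particular, (13) applies.

At $y=\theta-\tau$, formula (13) shows that $Z^TXZ$ has at most $k-u$ eigenvalues below $\theta-3\eta$. At $y=\theta+\tau$, it shows that there are at most $u$ eigenvalues above $\theta+3\eta$. Since $3\eta<\varepsilon$, Step 1 yields a splitting. ∎

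## 8 Concluding remarks

At the dimension of Freund's models, the optimal guarantee is $lj+1$ moments for even $l$ and, without breakdown, $(l+1)j$ moments for odd $l$. Individual systems allow up to about twice as many. For second-order systems satisfying (2) and dimensions $n\ge2m$, Theorem 2 solves the structure-preserving Padé problem exactly. For higher orders, Theorem 3 solves it for generic systems up to $\lceil m/2\rceil$ state variables, and Theorem 4 shows that removing this gap entirely is NP-hard.

Several questions remain. The hardness proof uses a growing number of inputs, so it does not exclude an efficient exact method for fixed $m$, nor a smaller gap. Our constructions assume exact arithmetic, and we have not studied their numerical stability. Finally, the models need not be stable or passive. Section 4.3 shows that semidefinite coefficients cannot always be kept beyond $2j$ moments, and it would be useful to know for which systems they can.
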